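\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathscr D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The fundamental solution of a linearized\\ three waves kinetic equation: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short, self-contained proof of Escobedo's theorem on the existence,
uniqueness and regularity of the fundamental solution of a linearized three waves kinetic equation.
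The regularity and the small time profile are read off from one expansion of the Mellin transform of
the solution, and this expansion is proved by Taylor's formula. Uniqueness is reduced to an ordinary
differential equation. The original statement is corrected by a factor $2$ and at the endpoint $x=0$.

\section{Introduction}

This note concerns the equation
\begin{align}
&\frac{\partial u}{\partial t}=Lu,\qquad
Lf(x)=2\int_0^\infty\big(f(y)-f(x)\big)K(x,y)\,dy,\qquad t>0,\ x>0,\label{eq}\\
&K(x,y)=\left(\frac1{|x^2-y^2|}-\frac1{x^2+y^2}\right)\frac yx ,\notag
\end{align}
and its solution $\Lambda$ with initial datum $\delta_1$. On test functions the operator also has the
form (see the Appendix)
\begin{equation}\label{eqH}
Lf(x)=\int_0^\infty H\Big(\frac xy\Big)f'(y)\,\frac{dy}y,\qquad
H(r)=\frac{\mathbf 1_{r<1}}r\log\frac{1+r^2}{1-r^2}+\frac{\mathbf 1_{r>1}}r\log\Big(1-\frac1{r^4}\Big).
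\end{equation}

The equation comes from the kinetic theory of a Bose gas slightly below its critical temperature.
There the condensate allows one excitation to split into two, and two to merge into one. The
resulting collision integral was derived by Eckern \cite{Eck} and by Kirkpatrick and Dorfman
\cite{KD}. If one linearizes it at a Planck distribution \cite{EPV} and keeps the leading order at
small momenta, one obtains \eqref{eq}, with $x$ proportional to the modulus of the momentum.

\subsection{Earlier work.}
Escobedo \cite{E} constructed $\Lambda$ by the Mellin transform method of Balk and Zakharov
\cite{BZ}, which had been applied to related equations in \cite{EMV,EV}. His theorem is the starting
point of \cite{E2,E3}, where the full linearized system and the nonlinear system are solved. Local
Sobolev estimates were later obtained in \cite{E4} by freezing coefficients. We know of no other proof
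of the theorem. The proof in \cite{E} passes through a Laplace transform and two Riemann--Hilbert
problems. It then uses a stationary phase analysis adapted from \cite{EV}, a second such analysis for
small times, and residue expansions in several regions of the $(t,x)$ plane.

We keep from \cite{E} the auxiliary function $B$, the formula \eqref{U} for the Mellin transform $U$ of
$\Lambda$, and the idea of studying $(\log x)\Lambda$ through $\partial_sU$. No result of \cite{E} or
\cite{EV} is used. Division by $B$ turns $L$ into multiplication by $-1/x$. Conjugations of this type
are the basis of the spectral theory of self-similar Markov semigroups of Patie and Sarkar
\cite{PSar}, and functions like $B$ are studied in general by Patie and Savov \cite{PSav}.

\subsection{Main result.}
Let $\cS_{c_1,c_2}=\{s:\ c_1<\re s<c_2\}$. A \emph{closed substrip} of it is a set
$\{c_1'\le\re s\le c_2'\}$ with $c_1<c_1'\le c_2'<c_2$. We write $v=\im s$, $\jb s=1+|s|$, and
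$\int_{(c)}$ for the integral along $\re s=c$, oriented upwards.

The Mellin transform is $\widehat u(s)=\int_0^\infty x^{s-1}u(x)\,dx$. On $\re s=c$ it is the Fourier
transform of $X\mapsto e^{cX}u(e^X)$. We denote by $E'_{0,2}$ the space of distributions on
$(0,\infty)$ for which $e^{cX}u(e^X)$ is tempered for every $c\in(0,2)$. Their Mellin transforms are
holomorphic on $\cS_{0,2}$ (cf.\ \cite[Ch.~11]{ML}).

A family $u\in C((0,\infty);\sD'(0,\infty))$ is called \emph{admissible} if $u(t)\in E'_{0,2}$ for all
$t$, and $\widehat u$ is bounded on $(0,T)\times\Sigma$ for every $T>0$ and every closed substrip
$\Sigma$ of $\cS_{0,2}$. It is a \emph{weak solution} if
$\frac d{dt}\langle u,\varphi\rangle=\langle u,L^*\varphi\rangle$, in the sense of distributions in
$t$, for all $\varphi\in\sD(0,\infty)$. Here $L^*$ is the transpose of \eqref{eqH}. It is computed in
\eqref{Lstar} below.

\begin{theo}\label{main}
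There is exactly one admissible weak solution $\Lambda$ of \eqref{eq} such that
$\Lambda(t)\to\delta_1$ in $\sD'(0,\infty)$ as $t\to0$. It belongs to $C((0,\infty);L^1(0,\infty))$ and
has the following properties.

\smallskip\noindent
{\rm(i)} $\Lambda$ extends continuously to $(0,\infty)\times[0,1)$. With $\lambda(t)=\Lambda(t,0)$,
\begin{equation}\label{T0}
(\log x)\big(\Lambda-\lambda(t)\big)\in C\big((0,\infty)\times[0,\infty)\big).
\end{equation}
{\rm(ii)} For all $m,k\in\NN=\{0,1,\dots\}$,
\begin{align}
&(\log x)\,\partial_t^m\Lambda,\quad(\log x)^2\,\partial_t^m\partial_x\Lambda\ \in\
C\big((0,\infty)\times(0,\infty)\big),\label{T1}\\
&\Lambda\in C^m\Big(\big(\tfrac{k+1}2,\infty\big);C^k(0,\infty)\Big).\label{T2}
\end{align}
{\rm(iii)} Let $0\le\alpha<r<1$ and $F_\alpha=|x-1|^{-\alpha}(\log x)\Lambda$. Then $t\mapsto F_\alpha(t)$ is
continuous from $(r/2,\infty)$ to the H\"older space $C^{r-\alpha}_{\rm loc}(0,\infty)$. For $t>r/2$ and
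$r'\in(r,2)$ there is a constant $C$ such that
\begin{equation}\label{T3}
|F_\alpha(t,x)-F_\alpha(t,y)|\le C\,\frac{|x-y|^{r-\alpha}}{x^{r'}},\qquad\forall x>0,\ \forall y\ge x/2 .
\end{equation}
The same holds with any branch of $(x-1)^\alpha$ in place of $|x-1|^\alpha$.

\smallskip\noindent
{\rm(iv)} On $\{t>0,\ x>0,\ x\ne1\}$, $\Lambda$ is smooth and satisfies \eqref{eq} at every point.

\smallskip\noindent
{\rm(v)} Uniformly for $Y$ in bounded subsets of $\RR$ (at $Y=0$, by continuous extension),
\begin{equation}\label{T4}
\lim_{t\to0}\ t^{-1}\big|e^{-1/t}Y\big|^{1-2t}\Lambda\big(t,1+e^{-1/t}Y\big)=1 .
\end{equation}
\end{theo}

\begin{rem}\label{corr}
This is Theorem 1.1 of \cite{E}, with three corrections. We refer throughout to the version of May 2020.

(a) In \cite{E} the weak equation is written with $H$, and the pointwise equation with $K$ but without
the factor $2$. The two differ by a doubling of time. The exponents in the theorem are those of the
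form \eqref{eqH}, so we keep that normalization.

(b) The initial datum has to be among the conditions for uniqueness, as it is in \cite[\S3.4]{E}.
Otherwise every multiple of $\Lambda$ qualifies.

(c) The printed statement asserts that $\widehat\Lambda(t)$ is bounded on the whole of $\cS_{0,2}$, that
$(\log x)\Lambda$ is continuous up to $x=0$, and that \eqref{T3} holds with no restriction on $y$. Each
of these forces $\lambda(t)=0$. We prove in Proposition \ref{zero} that $\lambda$ vanishes at most at
isolated times, so the three assertions are false as printed. (A nonzero limit at $x=0$ also appears in
\cite[\S3.1]{E}.) This is why the edge $\re s=0$ is excluded in the definitions above, $\lambda(t)$ is
subtracted in \eqref{T0}, and $y\ge x/2$ in \eqref{T3}. That range of $y$ contains the one used in
\cite{E}.

Every other assertion is proved as stated, or in a stronger form. The application of $\Lambda$ to
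general initial data, which is the second theorem of \cite{E}, is not discussed here.
\end{rem}

The proof rests on one observation. The function $U$ is an integral of
$\Gamma(\zeta)t^{-\zeta}B(s)/B(s+\zeta)$ in $\zeta$. If $\log B(s+\zeta)$ is replaced by its tangent at
$\zeta=0$, the integral equals $\exp(-tB'(s)/B(s))$ exactly, and this is close to $|v|^{-2t}$ up to a
constant factor. The higher Taylor terms can also be integrated exactly. They keep the same exponential
factor and gain at least $|s|^{-1}$. This is the usual expansion of the pseudodifferential calculus
(cf.\ \cite[\S18.1]{Ho}), and it replaces both stationary phase arguments.

Section 2 contains the construction of $\Lambda$ and the proofs of (ii) and (iii). Section 3 contains
(i), (v), (iv) and uniqueness. The Taylor expansion is carried out in the Appendix. Besides Fourier
inversion and Cauchy's theorem we need only classical facts on $\Gamma$ and $\psi=\Gamma'/\Gamma$.

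\section{The construction of $\Lambda$ and its regularity.}

The Mellin symbol of $L$ is
\begin{equation}\label{W}
W(s)=2\int_0^\infty(y^{-s}-1)K(1,y)\,dy,\qquad s\in\cS_{-2,4}.
\end{equation}
We put $\kappa=2\gamma-2\log2$, where $\gamma$ is Euler's constant, and $\omega(v)=2\log|v|+\kappa$.

\begin{prop}\label{propW}
The function $W$ is holomorphic on $\cS_{-2,4}$ and has a simple zero at $0$. One has $\re W(s)<0$ if
$0\le\re s<2$ and $s\neq0$. On closed substrips, as $|v|\to\infty$,
\begin{equation}\label{Was}
-W(s)=\omega(v)+O(|v|^{-1}),\qquad W^{(k)}(s)=O(|v|^{-k}),\quad k\ge1 .
\end{equation}
\end{prop}

\begin{proof}
We have $K(1,y)=2y^3/(1-y^4)$ for $y<1$ and $K(1,y)=2y/(y^4-1)$ for $y>1$. Change $y$ into $1/y$ on
$(1,\infty)$. Then put $\tau=y^4$ and use
$\psi(z')-\psi(z)=\int_0^1\frac{\tau^{z-1}-\tau^{z'-1}}{1-\tau}d\tau$. This gives
\[
W(s)=-4\int_0^1\frac{y(1-y^s)(1-y^{2-s})}{1-y^4}\,dy
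=\psi(1)+\psi\Big(\frac12\Big)-\psi\Big(1-\frac s4\Big)-\psi\Big(\frac12+\frac s4\Big).
\]
The first expression shows that $W(0)=0$, $W'(0)<0$, and $W(c)<0$ for $0<c<2$. By \eqref{W},
$\re W(c+iv)<W(c)$ when $v\ne0$. The second expression gives \eqref{Was}, because
$\psi(1)+\psi(\frac12)=-2\gamma-2\log2$, while $\psi(z)=\log z+O(|z|^{-1})$ and
$\psi^{(k)}(z)=O(|z|^{-k})$ as $|z|\to\infty$ in $\re z>0$.
\end{proof}

Let $f,\varphi\in\sD(0,\infty)$ and $c\in(0,2)$. By homogeneity,
$Lf(x)=\frac2x\int_0^\infty(f(xy)-f(x))K(1,y)dy$. Inserting the inversion formula for $f$, and then
transposing, we find
\begin{equation}\label{Lstar}
Lf(x)=\frac1{2\pi i}\int_{(c)}W(s)\widehat f(s)\,x^{-s-1}ds,\qquad
L^*\varphi(y)=\frac1{2\pi i}\int_{(c)}W(s)\widehat\varphi(-s)\,y^{s-1}ds .
\end{equation}
Hence $e^{(1-c)X}L^*\varphi(e^X)$ is a Schwartz function, and $L^*\varphi$ may be paired with any $u$ in
$E'_{0,2}$ or in $L^1$. For admissible $u$, Parseval's formula on the lines $\re s=3/2$ and $\re s=1/2$
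reads
\begin{equation}\label{Par}
\begin{split}
\langle u(t),\varphi\rangle&=\frac1{2\pi i}\int_{(3/2)}\widehat u(t,s)\,\widehat\varphi(1-s)\,ds,\\
\langle u(t),L^*\varphi\rangle&=\frac1{2\pi i}\int_{(3/2)}W(s-1)\,\widehat u(t,s-1)\,\widehat\varphi(1-s)\,ds .
\end{split}
\end{equation}
So we have to solve $\partial_tU(t,s)=W(s-1)U(t,s-1)$ with $U(0,s)=1$. The factor $W$ is removed by the
following function.

\begin{prop}\label{propB}
There is a holomorphic function $b$ on $\cS_{0,3}$ such that $B=e^b$ satisfies
\begin{equation}\label{B}
B(s+1)=-W(s)B(s),\qquad s\in\cS_{0,2},
\end{equation}
and such that, on closed substrips of $\cS_{0,3}$,
\begin{equation}\label{bas}
b'(s)=\log\omega(v)+O(|v|^{-1})\ \ \text{as }|v|\to\infty,\qquad b^{(k+1)}(s)=O(\jb s^{-k}),\quad k\ge1 .
\end{equation}
On such substrips $B$, $1/B$ and their derivatives grow at most polynomially.
\end{prop}

\begin{proof}
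By Proposition \ref{propW}, the principal logarithm $\ell=\log(-W)$ is holomorphic on $\cS_{0,2}$. On
closed substrips it satisfies $\ell(s)=\log\omega(v)+O(|v|^{-1})$ for large $|v|$, and
$\ell^{(k)}(s)=O(\jb s^{-k})$ for $k\ge1$. We use the classical kernel for difference equations
(cf.\ \cite{No}) and define
\[
p(s)=\frac\pi{2i}\int_{(\beta)}\frac{\ell(\rho)\,d\rho}{\sin^2\pi(s-\rho)},\qquad
0<\beta<2,\quad\beta<\re s<\beta+1 .
\]
By Cauchy's theorem the value does not depend on $\beta$, so $p$ is holomorphic on $\cS_{0,3}$. For
$s\in\cS_{0,2}$, the integrals giving $p(s)$ and $p(s+1)$ have the same integrand, and their contours lie
on either side of the double pole $\rho=s$. The residue theorem gives $p(s+1)-p(s)=\ell'(s)$.

For $\theta\in(0,1)$ with $s-\theta\in\cS_{0,2}$, the definition reads
\[
p(s)=\int_\RR\ell(s-\theta+i\eta)\,\frac{\pi\,d\eta}{2\sin^2\pi(\theta-i\eta)} .
\]
The kernel decays exponentially. Its integral is
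$\frac1{2i}\big[\cot\pi(\theta-i\eta)\big]_{-\infty}^{\infty}=1$. Since
\begin{equation}\label{Peetre}
\jb{s+i\eta}^{-1}\le\jb\eta\jb s^{-1},
\end{equation}
we obtain $p(s)=\ell(s-\theta)+O(\jb s^{-1})$ and $p^{(k)}(s)=O(\jb s^{-k})$ for $k\ge1$. Finitely many
values of $\theta$ suffice for a closed substrip. Thus any primitive $b$ of $p$ satisfies \eqref{bas}.

The function $b(s+1)-b(s)-\ell(s)=\int_0^1p(s+\tau)d\tau-\ell(s)$ has zero derivative and tends to $0$ as
$|v|\to\infty$. It therefore vanishes, and this is \eqref{B}. Finally,
$\partial_v\re b=-\im b'=O(\jb s^{-1})$, so $|\re b|\le C+C\log\jb s$. Together with \eqref{bas}, this
gives the polynomial bounds.
\end{proof}

Following \cite{E}, we define, for $t>0$ and $s\in\cS_{0,3}$,
\begin{equation}\label{U}
U(t,s)=\frac1{2\pi i}\int_{(\varepsilon)}\Gamma(\zeta)\,t^{-\zeta}\,\frac{B(s)}{B(s+\zeta)}\,d\zeta,
\qquad0<\varepsilon<3-\re s .
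\end{equation}
Since $|\Gamma(\zeta)|$ decays like $e^{-\pi|\im\zeta|/2}$ up to a power, the integral does not depend on
$\varepsilon$. It is holomorphic in $s$, and also in $t$ for $\re t>0$.

\begin{prop}\label{propU}
For $t>0$ and $s\in\cS_{0,2}$,
\begin{equation}\label{Ueq}
\partial_tU(t,s+1)=W(s)\,U(t,s).
\end{equation}
Locally uniformly in $s\in\cS_{0,3}$, one has $U\to0$ as $t\to\infty$, and $(t\partial_t)^m(U-1)\to0$ as
$t\to0$ for every $m\in\NN$.
\end{prop}

\begin{proof}
For \eqref{Ueq}, differentiate \eqref{U}, use $\zeta\Gamma(\zeta)=\Gamma(\zeta+1)$ and \eqref{B}, and take
$\zeta+1$ as the new variable. The first limit comes from $|t^{-\zeta}|=t^{-\varepsilon}$. For the second,
move the contour slightly to the left of the pole $\zeta=0$, where the residue is $1$.
\end{proof}

The next Proposition is the main estimate. It is proved in the Appendix from \eqref{bas} and \eqref{U}.

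\begin{prop}\label{key}
Let $\Sigma$ be a closed substrip of $\cS_{0,3}$, and let $T>0$, $0<\mu<2$, $j,m\in\NN$. There is a
constant $C$ such that, for $s\in\Sigma$,
\begin{align}
\big|(t\partial_t)^m\partial_s^jU(t,s)\big|&\le C\jb s^{-j-\mu t},&&0<t\le T,\label{K1}\\
\big|U(t,s)-e^{-\kappa t}|v|^{-2t}\big|&\le C|v|^{-1-t},&&0<t\le1,\ |v|\ge1 .\label{K2}
\end{align}
\end{prop}

By \eqref{K1}, $\partial_sU$ is integrable on vertical lines. We may therefore define, independently of
$c\in(0,3)$,
\begin{equation}\label{F}
F(t,x)=\frac1{2\pi i}\int_{(c)}\partial_sU(t,s)\,x^{-s}ds,\qquad
\Lambda(t,x)=\frac{F(t,x)}{\log x}\quad(x\ne1).
\end{equation}

\begin{prop}\label{exist}
One has $\Lambda\in C((0,\infty);L^1(0,\infty))$ and $\widehat\Lambda=U$. The function $\Lambda$ is an
admissible weak solution of \eqref{eq}, and $\Lambda(t)\to\delta_1$ in $\sD'(0,\infty)$ as $t\to0$.
\end{prop}

\begin{proof}
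The function $F$ is continuous, and $F(t,1)=0$ because $U\to0$ at both ends of the contour. Fix
$r\in(0,1)$ and $c\in(0,3)$. By \eqref{K1},
\[
A(t)=\int_{(c)}\jb s^r\,|\partial_sU(t,s)|\,|ds|
\]
is locally bounded on $t>r/2$. For $x,y\ge a>0$ and $\re s=c$,
\[
|x^{-s}-y^{-s}|\le\min\big\{2a^{-c},\ |s|\,a^{-c-1}|x-y|\big\}\le2|s|^ra^{-c-r}|x-y|^r .
\]
It follows that
\begin{equation}\label{F1}
|F(t,x)|\le A(t)\,x^{-c},\qquad|F(t,x)-F(t,y)|\le A(t)\,a^{-c-r}|x-y|^r\quad(x,y\ge a).
\end{equation}
We use the first bound if $x>2$, and the second with $y=1$, $a=x/2$ if $x\le2$. This gives
\begin{equation}\label{F2}
|F(t,x)|\le CA(t)\,x^{-c-r}|x-1|^r,\qquad x>0 .
\end{equation}

So, locally uniformly in $t>r/2$, $\Lambda$ is $O(|x-1|^{r-1})$ near $x=1$, and is $O(x^{-c})$ elsewhere
for every $c\in(0,3)$. As $r$ is arbitrary, dominated convergence shows that
$x^{c-1}\Lambda\in C((0,\infty);L^1)$ for all $c\in(0,3)$. By Fourier inversion,
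$\partial_s\widehat\Lambda=\widehat F=\partial_sU$. Both $\widehat\Lambda$ and $U$ tend to $0$ as
$|v|\to\infty$, the first by the Riemann--Lebesgue lemma. Hence $\widehat\Lambda=U$, and $\Lambda$ is
admissible by \eqref{K1}.

By \eqref{Par} and \eqref{Ueq},
$\frac d{dt}\langle\Lambda,\varphi\rangle=\langle\Lambda,L^*\varphi\rangle$ for every $t>0$. Since
$U\to1$ boundedly as $t\to0$, \eqref{Par} also gives $\langle\Lambda(t),\varphi\rangle\to\varphi(1)$.
\end{proof}

\begin{cor}\label{reg}
For all $j,k,m\in\NN$, the distribution $(\log x)^j\partial_t^m\partial_x^k\Lambda$ is a continuous
function on $\{t>0,\ x>0,\ 2t>k+1-j\}$. In particular \eqref{T1} and \eqref{T2} hold, and $\Lambda$ is
smooth for $x\ne1$.
\end{cor}

\begin{proof}
The Mellin transform of $(\log x)^jx^k\partial_t^m\partial_x^k\Lambda$ is
$(-1)^k\partial_s^j\big[s(s+1)\cdots(s+k-1)\,\partial_t^mU\big]$. By \eqref{K1} it is
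$O(\jb s^{k-j-\mu t})$ for every $\mu<2$, locally uniformly in $t$. If $2t>k+1-j$, the inversion integral
therefore converges absolutely and locally uniformly. The particular cases are $(j,k)=(1,0)$,
$(j,k)=(2,1)$, $j=0$ and $j=k+1$.
\end{proof}

\begin{cor}\label{hold}
Assertion {\rm(iii)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
This is the classical division property of H\"older functions (cf.\ \cite{Mu}), and we include the
argument. Fix $t>r/2$ and $a>0$, and put $M=CA(t)a^{-c-r}$. By \eqref{F1} and \eqref{F2},
$|F(x)-F(y)|\le M|x-y|^r$ and $|F(x)|\le M|x-1|^r$ on $[a,\infty)$. Take $x,y\ge a$, labelled so that
$d=|x-1|\ge|y-1|$, and let $h=|x-y|$. If $h\ge d/2$, then
\[
|F_\alpha(x)|+|F_\alpha(y)|\le2Md^{r-\alpha}\le4Mh^{r-\alpha}.
\]
If $h<d/2$, then $x$ and $y$ lie on the same side of $1$ and $|y-1|\ge d/2$, so
\[
|F_\alpha(x)-F_\alpha(y)|\le Mh^rd^{-\alpha}+CMd^{\,r}\,h\,d^{-\alpha-1}\le CMh^{r-\alpha}.
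\]
Neither case is affected by a constant factor of modulus one on $\{x<1\}$, so any branch of $(x-1)^\alpha$
may be used. The choice $a=x/2$, $c=r'-r$ gives \eqref{T3}.

The same bounds hold for $F(t)-F(t')$, with $A(t)$ replaced by
$\int_{(c)}\jb s^r|\partial_sU(t,s)-\partial_sU(t',s)||ds|$. This tends to $0$ as $t'\to t$, by \eqref{K1}
and dominated convergence. The continuity in time follows.
\end{proof}

\section{Finer properties of $\Lambda$.}

\subsection{Behavior as $x\to0$.}

\begin{prop}\label{zero}
Let $\lambda(t)=\partial_tU(t,1)/W'(0)$. There is $\delta>0$ such that, locally uniformly in $t>0$,
\begin{equation}\label{x0}
(\log x)\big(\Lambda(t,x)-\lambda(t)\big)=O(x^\delta).
\end{equation}
For each $t>0$, $U(t,s)-\lambda(t)/s$ is bounded on $\cS_{0,2}$. The zeros of $\lambda$ in $(0,\infty)$ are
isolated.
\end{prop}

\begin{proof}
By Proposition \ref{propW} there is $\delta\in(0,1)$ such that $0$ is the only zero of $W$ in
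$-\delta\le\re s\le1$. The identity $U(t,s)=\partial_tU(t,s+1)/W(s)$ continues $U$ to this strip. The only
singularity is at most a simple pole at $0$, with residue $\lambda(t)$. Away from $0$, \eqref{Was} and
\eqref{K1} give $U=O(1)$ and $\partial_sU=O(\jb s^{-1-t})$, locally uniformly in $t$. Together with
\eqref{K1} on $1\le\re s\le2$, this proves the second claim.

Now move the contour in \eqref{F} to $\re s=-\delta$. The residue of $x^{-s}\partial_sU$ at $0$ is
$\lambda(t)\log x$, and the remaining integral is $O(x^\delta)$. This proves \eqref{x0}.

Finally, $\lambda$ is real analytic. It is not identically zero, because $U(t,1)$ goes from $1$ to $0$ as
$t$ goes from $0$ to $\infty$.
\end{proof}

\subsection{Behavior near $x=1$ for small $t$.}

\begin{prop}\label{one}
Let $\Theta(t)=\pi^{-1}e^{-\kappa t}\,\Gamma(1-2t)\sin\pi t$. There is a constant $C$ such that
\begin{equation}\label{x1}
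\Big|\,x\Lambda(t,x)-\Theta(t)\,|\log x|^{2t-1}\Big|\le\frac Ct,\qquad0<t\le\frac14,\quad x\ne1 .
\end{equation}
As $t\to0$, $t^{-1}|x-1|^{1-2t}\Lambda(t,x)\to1$ uniformly on $0<|x-1|\le t^3$.
\end{prop}

\begin{proof}
In the variable $X=\log x$, the Fourier transform of $x\Lambda$ is $U(t,1+iv)$. That of
$\Theta(t)|X|^{2t-1}$ is $e^{-\kappa t}|v|^{-2t}$, by the classical formula
$\int_0^\infty v^{-2t}\cos(vX)dv=\Gamma(1-2t)\sin(\pi t)|X|^{2t-1}$. We use \eqref{K1} for $|v|\le1$ and
\eqref{K2} for $|v|\ge1$. They show that the difference of the two transforms has $L^1$ norm at most
$C+C\int_1^\infty v^{-1-t}dv\le C'/t$. This proves \eqref{x1}.

Multiply \eqref{x1} by $t^{-1}|x-1|^{1-2t}$. For $|x-1|\le t^3$ the right-hand side becomes at most
$Ct^{1-6t}$, which tends to $0$. The quantities $x$, $\Theta(t)/t$ and $|x-1|/|\log x|$ all tend to $1$.
\end{proof}

\subsection{The equation away from $x=1$.}

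\begin{prop}\label{point}
For all $t>0$ and $x\neq1$, $\partial_t\Lambda(t,x)=L\Lambda(t,x)$.
\end{prop}

\begin{proof}
Fix $t$ and a compact interval $I\subset(0,\infty)\setminus\{1\}$. By Corollary \ref{reg} we may write
$\Lambda(t)=f+g$, where $f\in\sD(0,\infty)$, and $g\in L^1$ vanishes near $I$. The function $Lf$ is
continuous by \eqref{Lstar}. On $I$, $Lg(x)=2\int g(y)K(x,y)dy$ is continuous too, since $K$ is bounded and
continuous on $I\times\operatorname{supp}g$.

Let $\varphi$ be a test function supported in $I$. Then $\langle f,L^*\varphi\rangle=\int\varphi Lf$ by
definition. Outside $I$ we have $L^*\varphi(y)=2\int\varphi(x)K(x,y)dx$, so
$\langle g,L^*\varphi\rangle=\int\varphi Lg$ by Fubini's theorem. The weak equation becomes
$\int\varphi\,(\partial_t\Lambda-L\Lambda)\,dx=0$, and $\partial_t\Lambda-L\Lambda$ is continuous on $I$.
\end{proof}

\subsection{Uniqueness.}

\begin{prop}\label{uniq}
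An admissible weak solution $u$ such that $u(t)\to0$ in $\sD'(0,\infty)$ as $t\to0$ vanishes identically.
\end{prop}

\begin{proof}
We integrate the weak equation in time and use \eqref{Par}. For $\Phi(s)=\widehat\varphi(1-s)$ with
$\varphi\in\sD(0,\infty)$, this gives
\begin{equation}\label{int}
\int_{(3/2)}\widehat u(t,s)\Phi(s)\,ds
=\int_0^t\!\int_{(3/2)}W(s-1)\,\widehat u(\tau,s-1)\Phi(s)\,ds\,d\tau .
\end{equation}
These $\Phi$ are dense in the Schwartz space of the line, and $\widehat u$ is bounded on both lines for
$\tau\le t$. So \eqref{int} holds for every Schwartz function $\Phi$. Define distributions $g(t)$ by
\[
\langle g(t),\varphi\rangle=\frac1{2\pi i}\int_{(c)}\frac{\widehat u(t,s)}{B(s)}\,\widehat\varphi(1-s)\,ds .
\]
By Proposition \ref{propB}, this does not depend on $c\in(0,2)$, and there is $N$ such that
$|\langle g(t),\varphi\rangle|\le C\|\varphi\|_{C^N}$ for $t\le T$ and $\varphi$ supported in a fixed
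compact set. Take $\Phi(s)=\widehat\varphi(1-s)/B(s)$ in \eqref{int}. Since $W(s-1)/B(s)=-1/B(s-1)$, we
obtain
\[
\langle g(t),\varphi\rangle=-\int_0^t\langle g(\tau),x^{-1}\varphi\rangle\,d\tau .
\]
This is the equation $\partial_tg=-g/x$ with zero initial datum. After $n$ iterations,
$|\langle g(t),\varphi\rangle|\le C\,t^n\|x^{-n}\varphi\|_{C^N}/n!$. The norm grows at most geometrically
in $n$, so the right-hand side tends to $0$. Hence $g=0$, and then $\widehat u=0$ and $u=0$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
Existence and $L^1$ continuity are Proposition \ref{exist}. Uniqueness is Proposition \ref{uniq}, applied
to the difference of two solutions. Assertion (i) follows from \eqref{x0} and the continuity of $F$ and
$\lambda$. Assertions (ii) and (iii) are Corollaries \ref{reg} and \ref{hold}, and (iv) is Corollary
\ref{reg} together with Proposition \ref{point}. Assertion (v) follows from Proposition \ref{one}, since
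$e^{-1/t}|Y|\le t^3$ for bounded $Y$ and small $t$. By \eqref{x1}, the expression in \eqref{T4} extends
continuously to $Y=0$, with value $\Theta(t)/t$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{key}.}
For bounded $v$, both estimates follow from Proposition \ref{propU} and Cauchy's inequalities. Let
$\Sigma'$ be a closed substrip containing $\Sigma$ in its interior. By \eqref{bas} there is $v_0\ge2$ such
that $|\im b'|\le1/4$ on $\Sigma'\cap\{|v|\ge v_0\}$. Let $s$ belong to this set, and put
\[
z=t\,e^{b'(s)},\qquad q(\zeta)=b(s)+\zeta b'(s)-b(s+\zeta).
\]
Then $|\arg z|\le1/4$ and $q(0)=q'(0)=0$, and \eqref{U} becomes
\[
U(t,s)=\frac1{2\pi i}\int_{(\varepsilon)}\Gamma(\zeta)\,z^{-\zeta}e^{q(\zeta)}d\zeta .
\]
Fix an integer $N\ge4$ with $N/2\ge j+2T$, and write the Taylor expansion
\[
e^{q(\zeta)}=1+\sum_{k=2}^{N-1}a_k(s)\zeta^k+R(\zeta).
\]
Euler's integral and Mellin inversion give
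$\frac1{2\pi i}\int_{(\varepsilon)}\Gamma(\zeta)\zeta^kz^{-\zeta}d\zeta=(-z\partial_z)^ke^{-z}$ for
$|\arg z|<\pi/2$. The product $\Gamma R$ has no pole at $0$, so its contour can be moved to the imaginary
axis. Therefore
\begin{equation}\label{exp}
U=e^{-z}+\sum_{k=2}^{N-1}a_k(s)(-z\partial_z)^ke^{-z}+E,\qquad
E=\frac1{2\pi}\int_\RR\Gamma(i\eta)\,z^{-i\eta}R(i\eta)\,d\eta .
\end{equation}

\medskip\noindent
\emph{The remainder.} We have $q'(\zeta)=b'(s)-b'(s+\zeta)$ and $q^{(k)}(\zeta)=-b^{(k)}(s+\zeta)$ for
$k\ge2$. By \eqref{bas} and \eqref{Peetre}, $|q'(i\eta)|\le C\jb\eta^2\jb s^{-1}$ and
$|q^{(k)}(i\eta)|\le C\jb\eta^{k-1}\jb s^{1-k}$ for $k\ge2$. In all cases,
\[
|q^{(k)}(i\eta)|\le C\jb\eta^{2k}\jb s^{-k/2},\qquad k\ge1 .
\]
By the choice of $v_0$ we also have
\[
\re q(i\eta)=\int_0^\eta\big(\im b'(s+i\xi)-\im b'(s)\big)d\xi\le C+|\eta|/2 .
\]
The $N$-th derivative of $e^q$ is a sum of terms $e^q\prod_l q^{(k_l)}$ with $\sum_l k_l=N$. Taylor's
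formula thus gives
\[
|R(i\eta)|\le C\,|\eta|^N\jb\eta^{2N}e^{|\eta|/2}\,\jb s^{-N/2}.
\]
Moreover $|z^{-i\eta}|\le e^{|\eta|/4}$ and $|\eta\,\Gamma(i\eta)|\le C\jb\eta e^{-\pi|\eta|/2}$, and
$t\partial_t$ only multiplies the integrand of $E$ by $-i\eta$. Hence
$|(t\partial_t)^mE|\le C\jb s^{-N/2}$, uniformly in $t>0$. The function $E$ is holomorphic in $s$, because
all the other terms of \eqref{exp} are. Cauchy's inequalities on discs of fixed radius give
\begin{equation}\label{E}
|(t\partial_t)^m\partial_s^jE|\le C\jb s^{-N/2},\qquad s\in\Sigma,\quad|v|\ge v_0+1 .
\end{equation}

\medskip\noindent
\emph{The explicit terms.} Each $a_k$ is a polynomial without constant term in $b'',\dots,b^{(k)}$. By
\eqref{bas},
\begin{equation}\label{ak}
a_k^{(n)}(s)=O(\jb s^{-1-n}),\qquad n\in\NN .
\end{equation}
Each $(-z\partial_z)^ke^{-z}$ has the form $P(z)e^{-z}$ with $P$ a polynomial. Since $t\partial_tz=z$ and
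$\partial_sz=b''(s)z$, the derivative $(t\partial_t)^m\partial_s^j[P(z)e^{-z}]$ is a finite sum of terms
$O(\jb s^{-j})\,z^ne^{-z}$. By \eqref{bas} again,
\begin{equation}\label{z}
z=t\,\omega(v)+O\big(t\,|v|^{-1}\log|v|\big).
\end{equation}
So for $0<t\le T$ we have $|z^ne^{-z}|\le C(t\log|v|)^n|v|^{-2t}\le C|v|^{-\mu t}$. Together with
\eqref{exp}, \eqref{E} and \eqref{ak}, this proves \eqref{K1}.

For $t\le1$, the same bounds with $\mu=1$ and $N\ge4$ give $|U-e^{-z}|\le C|v|^{-1-t}$. By \eqref{z},
\[
\big|e^{-z}-e^{-t\omega(v)}\big|\le C\,t\log|v|\;|v|^{-1-2t}\le C|v|^{-1-t}.
\]
Since $e^{-t\omega(v)}=e^{-\kappa t}|v|^{-2t}$, this proves \eqref{K2}.\qed

\subsection{The two forms of $L$.}
Let $f\in\sD(0,\infty)$. Insert $f(y)-f(x)=\int_x^yf'(\xi)d\xi$ in \eqref{eq} and exchange the integrals.
The coefficient of $f'(\xi)$ is
\begin{align*}
2\int_\xi^\infty K(x,y)\,dy&=\frac1x\log\frac{\xi^2+x^2}{\xi^2-x^2}&&\text{if }\xi>x,\\
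-2\int_0^\xi K(x,y)\,dy&=\frac1x\log\Big(1-\frac{\xi^4}{x^4}\Big)&&\text{if }\xi<x .
\end{align*}
In both cases it equals $H(x/\xi)/\xi$. This proves \eqref{eqH} and accounts for the factor $2$ in Remark
\ref{corr}(a).

\end{document}
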